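\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{A short proof of the compactness theorem for bi-commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
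We give a short proof of the theorem of Martikainen and Oikari on the
$L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}$ compactness of the bi-commutator
$[T_1,[b,T_2]]$, in the whole range $1<p_i\le q_i<\infty$. For sufficiency, we
approximate the symbol by arithmetic means of its mollified cut-offs, and treat
smooth symbols with one kernel estimate valid for all the exponents at once.
Necessity follows from a single inequality, which bounds the oscillation on a
rectangle by a localized norm of the bi-commutator and a small multiple of its
full norm. The kernels need not be symmetrically non-degenerate. Apart from
textbook facts, the only input is the known upper bound for the operator norm.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T$ be a non-degenerate Calder\'on--Zygmund operator (CZO). The mapping
properties of the commutator $[b,T]f=bTf-T(bf)$ are governed by the mean
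oscillations of $b$. Boundedness on $L^p$ corresponds to $\BMO$, and boundedness
from $L^p$ to $L^q$ with $p<q$ to a H\"older condition; see
Coifman--Rochberg--Weiss \cite{CRW}, Janson \cite{Jan} and, for general kernels,
Hyt\"onen \cite{Hy}. Compactness corresponds to the vanishing versions of these
conditions, as shown by Uchiyama \cite{Uch} and Guo--He--Wu--Yang \cite{GHWY}.

On the product space $\R^d=\R^{d_1}\times\R^{d_2}$, with a CZO $T_i$ on each
factor, the analogous object is the bi-commutator
\[
  C_b:=[T_1,[b,T_2]].
\]
Its $L^p$ norm is dominated by the product $\BMO$ norm of $b$, by Dalenc--Ou
\cite{DO}. Its boundedness between mixed-norm spaces was studied by Airta,
Hyt\"onen, Li, Martikainen and Oikari \cite{AHLMO}. Product $\VMO$ was
considered in connection with the Hilbert transforms by
Lacey--Terwilleger--Wick \cite{LTW}. For general CZOs, Martikainen and Oikari
\cite{MO} obtained the following theorem. The spaces in it are defined in
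Section \ref{sec:spaces}.

\begin{thm}\label{thm:main}
Let $T_i$ be non-degenerate CZOs on $\R^{d_i}$, let $b\in L^2_{\loc}(\R^d)$, and
let
\[
  1<p_i\le q_i<\infty,\qquad
  \beta_i:=d_i\Big(\frac1{p_i}-\frac1{q_i}\Big),\qquad i=1,2.
\]
Consider $C_b$ as an operator from $L^{p_1}L^{p_2}$ to $L^{q_1}L^{q_2}$.
\begin{enumerate}
\item If $(\beta_1,\beta_2)\ne(0,0)$, then $C_b$ is compact if and only if
$b\in\VMO^{\beta_1,\beta_2}$.
\item If $(\beta_1,\beta_2)=(0,0)$, then $b\in\VMO_{\mathrm{prod}}$ is
sufficient for compactness, and
$b\in\VMO_{\mathrm{rect}}:=\VMO^{0,0}_{p_1',p_2'}$ is necessary.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. We also
recover the description of $\VMO^{\beta_1,\beta_2}$, $\beta_i<1$, as the closure
of $C_c^\infty$. The only earlier proof we know of is that of \cite{MO}. We share
with it the use of the norm upper bounds, quoted as Theorem \ref{thm:upper}. We
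use no result of \cite{MO}, and we quote no compactness theorem or lower bound
for commutators and no approximation theorem for $\VMO$ spaces. There are three
simplifications.

The first concerns approximation. In \cite{MO} the purely and the partly
fractional spaces are treated separately. Each is first characterized by
difference quotients, and then uniform versions of the one-parameter
constructions of \cite{MuO} and \cite{Uch} are applied one variable at a time. We
just cut off and mollify, and check only that the resulting sequence is bounded
and converges locally. Along a subsequence, the errors are then concentrated on
disjoint families of rectangles, so their arithmetic means tend to zero in norm.
Passing to convex combinations in this way is a classical device; compare
Mazur's lemma and \cite{ABJS}. The view of the oscillation as a function
vanishing at infinity on a parameter space is developed by Perfekt \cite{Per}.

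The second concerns smooth symbols. In \cite{MO} compactness is first proved for
$p_i<q_i$, $i=1,2$, by the Fr\'echet--Kolmogorov theorem, and then extrapolated
to the other exponents. We observe that for $b\in C_c^\infty$ the kernel of $C_b$
has a majorant of product form, to which Young's inequality and the classical
Hille--Tamarkin compactness argument apply directly, on and off the diagonal.

The third concerns necessity. The proof in \cite{MO} combines the lower bounds
and the approximate weak factorization of \cite{AHLMO} with a bi-parameter
version of an argument of Uchiyama and a selection of disjoint cubes. We prove
instead the inequality
\[
  \calO^{\beta_1,\beta_2}_{p_1',p_2'}(b,R)
  \le C(\varepsilon)\|1_{\wt R}C_b1_R\|+C\varepsilon\|C_b\|,
\]
where $\wt R$ is a suitable translate of the rectangle $R$. It gives the
boundedness and the vanishing of the oscillations together. The identity
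\eqref{eq:identity} behind it is the approximate weak factorization of
\cite{Hy,AHLMO}, written in terms of kernels. Our additional observation is that
its error terms are averages of tensor products, and on tensor products
one-parameter estimates suffice. As a result, we do not need the symmetric form
of non-degeneracy under which necessity is proved in \cite{MO}. That form is also
assumed in the recent proof of the rectangular $\BMO$ lower bound by J.~Li and
K.~Li \cite{LL}.

\subsection{Notation and definitions}

\begin{itemize}
\item Cubes are closed and axis-parallel, and $\ell(I)$ is the side length. A
rectangle is a product $R=I_1\times I_2$ of cubes $I_i\subset\R^{d_i}$. We put
$\ell(R)^{\vec\beta}:=\ell(I_1)^{\beta_1}\ell(I_2)^{\beta_2}$.

\item We write $\ave{f,g}=\int fg$ and $\ave f_A=\fint_Af=|A|^{-1}\int_Af$.
Adjoints refer to this bilinear pairing. Operators and averages on $\R^{d_i}$
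act on functions on $\R^d$ in the variable $x_i$.

\item We write $L^{\vec v}=L^{v_1}L^{v_2}=L^{v_1}(\R^{d_1};L^{v_2}(\R^{d_2}))$,
and use the normalized norms
\[
  \|f\|_{\vec v,R}:=\frac{\|1_Rf\|_{L^{\vec v}}}{\|1_R\|_{L^{\vec v}}},\qquad
  \|f\|_{s,A}:=\Big(\fint_A|f|^s\Big)^{1/s}.
\]
The exponents $p_i,q_i,\beta_i$ are always as in Theorem \ref{thm:main}. For an
operator $U$ on $\R^d$ we put $\|U\|:=\|U\|_{L^{\vec p}\to L^{\vec q}}$.

\item Implicit constants may depend on the dimensions, the exponents and the
operators $T_i$. Other dependencies are shown by subscripts.

\item A CZO on $\R^n$ is a linear operator $T$, bounded on $L^r$ for all
$1<r<\infty$, such that $\ave{Tf,g}=\iint K(x,y)f(y)g(x)\ud y\ud x$ for
$f,g\in L^\infty_c$ with disjoint supports. Here $|K(x,y)|\lesssim|x-y|^{-n}$
and, for some $\alpha\in(0,1]$,
\[
  |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\frac{|x-x'|^\alpha}{|x-y|^{n+\alpha}}
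\]
if $|x-x'|\le|x-y|/2$. It is \emph{non-degenerate} if for all $y\in\R^n$ and
$r>0$ there is an $x$ with $|x-y|\ge r$ and $|K(x,y)|\gtrsim r^{-n}$. The kernel
of $T_i$ is $K_i$.

\item For $f,g\in L^\infty_c(\R^d)$ the bi-commutator is defined by
\begin{equation}\label{eq:def}
  \ave{C_bf,g}=\big\langle b,\ T_2f\cdot T_1^*g+T_1f\cdot T_2^*g
  -g\,T_1T_2f-f\,T_1^*T_2^*g\big\rangle .
\end{equation}
The function paired with $b$ is in $L^2$, has compact support, and has integral
zero in each variable. We call $C_b$ bounded or compact if this form is that of
such an operator $L^{\vec p}\to L^{\vec q}$. Put
\[
  B(x,y):=b(x_1,x_2)-b(x_1,y_2)-b(y_1,x_2)+b(y_1,y_2).
\]
If $f$ and $g$ are supported in rectangles $I_1\times I_2$ and $J_1\times J_2$
with $I_i\cap J_i=\emptyset$ for $i=1,2$, then \eqref{eq:def} reads
\begin{equation}\label{eq:kernel}
  \ave{C_bf,g}=-\iint B(x,y)K_1(x_1,y_1)K_2(x_2,y_2)f(y)g(x)\ud y\ud x.
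\end{equation}
\end{itemize}

\section{The function spaces and their basic properties}\label{sec:spaces}

\subsection{Product $\BMO$ and $\VMO$}
The product $\BMO$ norm is
\[
  \|b\|_{\BMO_{\mathrm{prod}}}:=\sup_{\mathcal D,\Omega}
  \Big(\frac1{|\Omega|}\sum_{R\in\mathcal D,\ R\subset\Omega}
  |\ave{b,h_R}|^2\Big)^{1/2}.
\]
Here $\mathcal D$ runs over the products of two dyadic lattices, $\Omega$ over
the open sets of finite positive measure, and $h_R$ over the cancellative Haar
functions of $R$. The space $\VMO_{\mathrm{prod}}$ is the closure of
$C_c^\infty(\R^d)$ in this norm.

\subsection{Rectangular $\BMO$ and $\VMO$}
For a cube $I_i\subset\R^{d_i}$ let $D_{I_i}b:=b-\ave b_{I_i}$, and for
$R=I_1\times I_2$ let $D_R:=D_{I_1}D_{I_2}$. Then $D_Rb(x)=\fint_RB(x,y)\ud y$,
and $D_R$ annihilates the functions of $x_1$ alone and of $x_2$ alone. For
$\vec v\in[1,\infty)^2$ define
\[
  \calO^{\vec\beta}_{\vec v}(b,R):=\frac{\|D_Rb\|_{\vec v,R}}{\ell(R)^{\vec\beta}},
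  \qquad
  \|b\|_{\BMO^{\vec\beta}_{\vec v}}:=\sup_R\calO^{\vec\beta}_{\vec v}(b,R).
\]

\begin{defn}
For $0<t<1$ let $\calR_t$ consist of the rectangles with
$t\le\ell(I_1),\ell(I_2)\le1/t$ and $\dist(R,0)\le1/t$. We say that $F(R)\to0$
as $R\to\infty$ if $\sup_{R\notin\calR_t}|F(R)|\to0$ as $t\to0$. The space
$\VMO^{\vec\beta}_{\vec v}$ consists of those $b\in\BMO^{\vec\beta}_{\vec v}$
for which $\calO^{\vec\beta}_{\vec v}(b,R)\to0$ as $R\to\infty$.
\end{defn}

This is a closed subspace of $\BMO^{\vec\beta}_{\vec v}$. We omit $\vec v$ when
$\vec v=(1,1)$. H\"older's inequality gives
$\VMO^{\vec\beta}_{\vec v}\subset\VMO^{\vec\beta}$.

We can now state the one result on commutators that we quote.

\begin{thm}[\cite{AHLMO,DO}]\label{thm:upper}
For all CZOs $T_1,T_2$ and all $b\in L^2_{\loc}(\R^d)$,
\[
  \|C_b\|\lesssim\|b\|_{\BMO^{\vec\beta}}\quad\text{if }\vec\beta\ne(0,0),
  \qquad
  \|C_b\|\lesssim\|b\|_{\BMO_{\mathrm{prod}}}\quad\text{if }\vec\beta=(0,0).
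\]
\end{thm}

These are the upper bounds for $p_i\le q_i$ in the main theorem of \cite{AHLMO}.
The H\"older-type norms used there are identified with the $\BMO^{\vec\beta}$
norms in \cite[Propositions 3.5 and 3.6]{AHLMO}.

When $\vec v=(1,1)$, the two variables play symmetric roles, and either one can
be frozen. Fix $I_2$, let $X:=L^1(I_2,\mathrm dx_2/|I_2|)$, and define
$u\colon\R^{d_1}\to X$ by
\begin{equation}\label{eq:u}
  u(x_1):=\ell(I_2)^{-\beta_2}D_{I_2}b(x_1,\cdot).
\end{equation}
Then
\[
  \osc(u,I):=\fint_I\|u-\ave u_I\|_X
  =\ell(I)^{\beta_1}\calO^{\vec\beta}(b,I\times I_2).
\]
By the triangle inequality, $\osc(u,I)\le2\fint_I\|u-c\|_X$ for all $c\in X$,
and
\begin{equation}\label{eq:step}
  \|\ave u_I-\ave u_{I'}\|_X\lesssim\osc(u,I')
  \qquad\text{if } I\subset I' \text{ and } \ell(I')\le3\ell(I).
\end{equation}

\section{Approximation in rectangular $\VMO$}

Throughout this section $0\le\beta_1,\beta_2<1$.

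\begin{thm}\label{thm:approx}
The space $\VMO^{\vec\beta}$ is the closure of $C_c^\infty(\R^d)$ in
$\BMO^{\vec\beta}$.
\end{thm}

\begin{proof}[Proof that the closure is contained in $\VMO^{\vec\beta}$]
Let $b\in C_c^\infty$ be supported in a rectangle $Q_1\times Q_2$. Then
$B(x,y)=0$ if $x_i,y_i\notin Q_i$ for some $i$. Together with the mean value
theorem, in one variable or in both, this gives
\begin{equation}\label{eq:majorant}
\begin{split}
  |B(x,y)|&\lesssim_b\omega_1(x_1,y_1)\,\omega_2(x_2,y_2),\\
  \omega_i(x_i,y_i)&:=\min(1,|x_i-y_i|)\big(1_{Q_i}(x_i)+1_{Q_i}(y_i)\big).
\end{split}
\end{equation}
Averaging over $x,y\in R$, we get
\[
  \calO^{\vec\beta}(b,R)\lesssim_b\prod_{i=1}^2\ell(I_i)^{-\beta_i}
  \min\Big(\ell(I_i),\frac{|I_i\cap Q_i|}{|I_i|}\Big).
\]
The $i$th factor is bounded, tends to zero as $\ell(I_i)\to0$ or
$\ell(I_i)\to\infty$, and vanishes if $I_i$ misses $Q_i$. Thus $C_c^\infty$ is
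contained in the closed subspace $\VMO^{\vec\beta}$.
\end{proof}

For the converse we use a cut-off familiar from the one-parameter theory of
$\BMO$. Fix $\chi_i\in C_c^\infty(\R^{d_i})$ with
$1_{[-1,1]^{d_i}}\le\chi_i\le1_{[-2,2]^{d_i}}$, and put
\[
  P^i_nb(x):=\chi_i(x_i/n)\,D_{[-3n,3n]^{d_i}}b(x),
\]
where the average is taken in the variable $x_i$.

\begin{lem}\label{lem:cutoff}
We have $\|P^i_nb\|_{\BMO^{\vec\beta}}\lesssim\|b\|_{\BMO^{\vec\beta}}$
uniformly in $n\ge1$.
\end{lem}

\begin{proof}
By symmetry, a dilation in $x_i$ and homogeneity, we may assume that $i=1$,
$n=1$ and $\|b\|_{\BMO^{\vec\beta}}\le1$. Fix $I_2$ and let $u$ be as in
\eqref{eq:u}, so that $\osc(u,I)\le\ell(I)^{\beta_1}$ for all $I$. Let
$Q:=[-3,3]^{d_1}$. The function that \eqref{eq:u} associates with $P^1_1b$ is
$v:=\chi_1(u-\ave u_Q)$, and we must show that
$\osc(v,I)\lesssim\ell(I)^{\beta_1}$.

If $\ell(I)\ge1$, then
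$\osc(v,I)\le2\int_Q\|u-\ave u_Q\|_X\lesssim1\le\ell(I)^{\beta_1}$.

If $\ell(I)<1$, we may assume that $I$ meets $\supp\chi_1$, and so $I\subset Q$.
Applying \eqref{eq:step} along a chain of cubes increasing from $I$ to $Q$ gives
$\|\ave u_I-\ave u_Q\|_X\lesssim\log(2/\ell(I))$. Now
$v=\chi_1(u-\ave u_I)+\chi_1(\ave u_I-\ave u_Q)$ and $\chi_1$ is Lipschitz.
Since $\beta_1<1$, we obtain
\[
  \osc(v,I)\lesssim\ell(I)^{\beta_1}+\ell(I)\log\frac2{\ell(I)}
  \lesssim\ell(I)^{\beta_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof that $C_c^\infty$ is dense in $\VMO^{\vec\beta}$]
Let $b\in\VMO^{\vec\beta}$. Take $0\le\varphi_n\in C_c^\infty(\R^d)$ with
integral one and support in $\{|x|\le1/n\}$, and put
\[
  b_n:=\varphi_n*(P^1_nP^2_nb)\in C_c^\infty(\R^d),\qquad
  F_n(R):=\calO^{\vec\beta}(b-b_n,R).
\]
These functions have three properties.
\begin{enumerate}
\item[(a)] $M:=\sup_{n,R}F_n(R)<\infty$. This follows from Lemma
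\ref{lem:cutoff} and the translation invariance of the norm.
\item[(b)] For fixed $n$, $F_n(R)\to0$ as $R\to\infty$, because
$b,b_n\in\VMO^{\vec\beta}$.
\item[(c)] For fixed $t$, $F_n\to0$ uniformly on $\calR_t$ as $n\to\infty$.
\end{enumerate}
To see (c), let $\Omega$ be a ball containing all $R\in\calR_t$. On $[-n,n]^d$
the difference $P^1_nP^2_nb-b$ is a function of $x_1$ plus a function of $x_2$.
For large $n$ the same is therefore true of $b_n-\varphi_n*b$ on $\Omega$, and so
\[
  \sup_{R\in\calR_t}F_n(R)=\sup_{R\in\calR_t}\calO^{\vec\beta}(b-\varphi_n*b,R)
  \lesssim_t\|b-\varphi_n*b\|_{L^1(\Omega)}\to0.
\]

Let $\varepsilon>0$ and $t_1:=1/2$. Given $t_k$, use (c) to choose $n_k$ with
$F_{n_k}\le\varepsilon$ on $\calR_{t_k}$. Then use (b) to choose $t_{k+1}<t_k$
with $F_{n_k}\le\varepsilon$ outside $\calR_{t_{k+1}}$. The families
$\calR_{t_{k+1}}\setminus\calR_{t_k}$ are disjoint, so each $R$ satisfies
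$F_{n_k}(R)>\varepsilon$ for at most one $k$. Hence
\[
  \Big\|b-\frac1m\sum_{k=1}^mb_{n_k}\Big\|_{\BMO^{\vec\beta}}
  \le\sup_R\frac1m\sum_{k=1}^mF_{n_k}(R)\le\varepsilon+\frac Mm,
\]
which is at most $2\varepsilon$ for large $m$.
\end{proof}

\section{Sufficient conditions for compactness}

Non-degeneracy plays no role in this section. We first verify the standard fact
that a smooth symbol makes $C_b$ an integral operator.

\begin{lem}\label{lem:kernel}
If $b\in C_c^\infty(\R^d)$, then \eqref{eq:kernel} holds for all
$f,g\in L_c^\infty(\R^d)$.
\end{lem}

\begin{proof}
Let $T$ be a CZO on $\R^n$, let $a$ be Lipschitz, and let $f,g\in L^2(\R^n)$
have compact support. We claim that
\begin{equation}\label{eq:kernel1}
  \ave{[a,T]f,g}=\iint(a(x)-a(y))K(x,y)f(y)g(x)\ud y\ud x.
\end{equation}
Split $f$ and $g$ along a grid of cubes of side length $\delta$. A pair of
disjoint cubes $Q,Q'$ contributes equally to the two sides. A pair of
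intersecting cubes contributes $O(\delta)\|1_Qf\|_{L^2}\|1_{Q'}g\|_{L^2}$ to
each side. On the left this follows by subtracting a constant from $a$, and on
the right from Young's inequality. Summing, the two sides differ by
$O(\delta)\|f\|_{L^2}\|g\|_{L^2}$, which proves the claim.

Now write $\ave{C_bf,g}=\ave{[b,T_2]f,T_1^*g}-\ave{[b,T_2]T_1f,g}$. By
\eqref{eq:kernel1} for $T_2$ and Fubini's theorem, this equals
\[
  -\iint K_2(x_2,y_2)\big\langle[b(\cdot,x_2)-b(\cdot,y_2),T_1]f(\cdot,y_2),
  g(\cdot,x_2)\big\rangle\ud y_2\ud x_2.
\]
It remains to apply \eqref{eq:kernel1} for $T_1$.
\end{proof}

\begin{prop}\label{prop:smooth}
If $\beta_1,\beta_2<1$ and $b\in C_c^\infty(\R^d)$, then $C_b$ is compact.
\end{prop}

\begin{proof}
We identify kernels with their integral operators. By Lemma \ref{lem:kernel} and
\eqref{eq:majorant}, the kernel of $C_b$ is dominated by a multiple of
$k_1\otimes k_2$, where $k_i:=\omega_i(x_i,y_i)|x_i-y_i|^{-d_i}$. Given
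$\delta>0$, let $k_i^{<}$ and $k_i^{>}$ be the parts of $k_i$ where
$|x_i-y_i|<\delta$ and $|x_i-y_i|\ge\delta$. Young's inequality, with
$1/r=1-\beta_i/d_i$, gives
\[
  \|k_i^{<}\|_{L^{p_i}\to L^{q_i}}
  \lesssim\big\||z|^{1-d_i}1_{\{|z|<\delta\}}\big\|_{L^r(\R^{d_i})}
  \lesssim\delta^{1-\beta_i}.
\]
Since $k_i$ vanishes unless $x_i$ or $y_i$ lies in $Q_i$, we also have
\[
  k_i^{>}(x_i,y_i)\lesssim_{b,\delta}(1+|x_i|)^{-d_i}(1+|y_i|)^{-d_i}.
\]
The function $(1+|z|)^{-d_i}$ is in $L^v(\R^{d_i})$ for all $v>1$. In
particular, $k_i$ is bounded from $L^{p_i}$ to $L^{q_i}$.

The part of the kernel of $C_b$ where $\min_i|x_i-y_i|<\delta$ is dominated by a
multiple of $k_1^{<}\otimes k_2+k_1\otimes k_2^{<}$. By Minkowski's integral
inequality, the operator norm of a tensor product of non-negative kernels is at
most the product of the norms. So the norm of this part tends to zero with
$\delta$.

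The remaining part is dominated by a multiple of $k_1^{>}\otimes k_2^{>}$, and
hence belongs to $L^{\vec q}_x(L^{\vec p\,'}_y)$. The norm of this space
dominates the operator norm by H\"older's inequality. Finite sums
$\sum_jF_j(x)G_j(y)$ are dense in it, as all four exponents are finite.
Therefore $C_b$ is a norm limit of finite rank operators.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main} when
$\beta_1,\beta_2<1$]
The symbol $b$ is a limit of functions $b_n\in C_c^\infty$ in the norm of
Theorem \ref{thm:upper}. This holds by Theorem \ref{thm:approx} if
$\vec\beta\ne(0,0)$, and by definition if $\vec\beta=(0,0)$. Hence
$\|C_b-C_{b_n}\|=\|C_{b-b_n}\|\to0$, and each $C_{b_n}$ is compact by
Proposition \ref{prop:smooth}.
\end{proof}

The remaining exponents are treated in Section \ref{sec:large}.

\section{Necessary conditions for compactness}

In this section $T_1$ and $T_2$ are non-degenerate and $s:=\min(p_1,p_2)>1$. A
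function on a cube is \emph{cancellative} if it is bounded and has mean zero. A
function on a rectangle is cancellative if it is bounded and has mean zero in
each of the two variables. We begin with the reflected cubes of \cite{Hy}.

\begin{lem}\label{lem:reflect}
Let $0<\varepsilon\le1$. For each cube $I\subset\R^{d_i}$ there is a cube
$\wt I$ with $\ell(\wt I)=\ell(I)\le\dist(I,\wt I)$ such that
\[
  K_i(x,y)=\kappa(y)\big(1+e(x,y)\big),\qquad x\in\wt I,\quad y\in I,
\]
where $|\kappa|\gtrsim_\varepsilon|I|^{-1}$, $|e|\le\varepsilon$ and
$\fint_{\wt I}e(x,y)\ud x=0$.
\end{lem}

\begin{proof}
Let $c$ be the centre of $I$ and let $A$ be large. Choose $\tilde c$ with
$|\tilde c-c|\ge A\ell(I)$ so that $\kappa_0:=K_i(\tilde c,c)$ satisfies
$|\kappa_0|\gtrsim A^{-d_i}|I|^{-1}$. Let $\wt I:=I+\tilde c-c$. On
$\wt I\times I$ the regularity of the kernel gives
$|K_i-\kappa_0|\lesssim A^{-d_i-\alpha}|I|^{-1}$. Hence
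$|K_i-\kappa_0|\le\varepsilon|\kappa_0|/3$ there if $A=A(\varepsilon)$ is large
enough. Take $\kappa(y):=\fint_{\wt I}K_i(x,y)\ud x$ and $e:=K_i/\kappa-1$.
\end{proof}

For each $\varepsilon$ we fix such cubes and put $\wt R:=\wt I_1\times\wt I_2$.
Compactness enters only through the next lemma.

\begin{lem}\label{lem:local}
Fix $\varepsilon$. If $U\colon L^{\vec p}\to L^{\vec q}$ is compact, then
$\|1_{\wt R}U1_R\|\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Let $\eta>0$. Both $U$ and $U^*$ are compact, so the images of the unit balls
under them are covered by finitely many balls of radius $\eta$ centred at
functions in $L_c^\infty$. Let $\Omega\subset\R^d$ be a ball containing the
supports of these functions. If $|S\cap\Omega|$ is small enough, their
restrictions to the set $S$ have norm at most $\eta$, and so
\[
  \|1_SU\|\le2\eta,\qquad
  \|U1_S\|=\|1_SU^*\|_{L^{\vec q\,'}\to L^{\vec p\,'}}\le2\eta.
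\]
For small $t$ and $R\notin\calR_t$, this applies to $S=R$ or to $S=\wt R$.
Indeed, if $\ell(I_i)<t$, then $|R\cap\Omega|\lesssim_\Omega t^{d_i}$. If
$\dist(R,0)>1/t$, then $R$ misses $\Omega$. If $\ell(I_i)>1/t$, then
$\dist(R,\wt R)>\diam\Omega$, and one of $R,\wt R$ misses $\Omega$.
\end{proof}

Next we need the one-parameter lower bound, which is due to Hyt\"onen \cite{Hy}.
We include a short proof. A similar splitting into partial averages, followed by
absorption, appears in \cite[Section 4]{LL}.

\begin{lem}\label{lem:one}
Let $u\in L^1_{\loc}(\R^{d_i})$ satisfy
$|\ave{[u,T_i]f,g}|\le N\|f\|_{L^{p_i}}\|g\|_{L^{q_i'}}$ for all
$f,g\in L_c^\infty$ with disjoint supports. If $\phi$ is cancellative on a cube
$I$, then
\[
  \Big|\fint_Iu\phi\Big|\lesssim N\ell(I)^{\beta_i}\|\phi\|_{s,I}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:reflect} with $\varepsilon=1/6$. Put $V(x,y):=u(x)-u(y)$
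and $M:=\fint_{\wt I}\fint_I|V|<\infty$. If $|f|\le1_I$ and $|g|\le1_{\wt I}$,
then
\[
  \Big|\fint_{\wt I}\fint_IV(x,y)f(y)g(x)\ud y\ud x\Big|
  \le\frac{|\ave{[u,T_i](f/\kappa),g}|}{|I|^2}+\frac M6
  \le CN\ell(I)^{\beta_i}+\frac M6.
\]
The special form of $V$ gives
\[
  V(x,y)=\fint_IV(x,\cdot)+\fint_{\wt I}V(\cdot,y)-\fint_{\wt I}\fint_IV.
\]
The average modulus of each of these three terms is an expression of the kind
just estimated. Thus $M\le3CN\ell(I)^{\beta_i}+M/2$, and so
$\fint_I|u-\ave u_I|\le2M\lesssim N\ell(I)^{\beta_i}$.

This holds for every cube. As $\beta_i\ge0$, the mean oscillation of $u$ on every
subcube of $I$ is $\lesssim N\ell(I)^{\beta_i}$. The John--Nirenberg inequality
on $I$ then gives $\|u-\ave u_I\|_{s',I}\lesssim N\ell(I)^{\beta_i}$, and we
conclude by H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:tensor}
Let $C_b$ be bounded, let $R=I_1\times I_2$, and let $\phi_i$ be cancellative on
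$I_i$. Then
\[
  \Big|\fint_Rb\,(\phi_1\otimes\phi_2)\Big|
  \lesssim\|C_b\|\,\ell(R)^{\vec\beta}\|\phi_1\|_{s,I_1}\|\phi_2\|_{s,I_2}.
\]
\end{lem}

\begin{proof}
For $f_i,g_i\in L_c^\infty(\R^{d_i})$ with disjoint supports, let
$\pi_i:=g_iT_if_i-f_iT_i^*g_i\in L^\infty_c$. Then
$\ave{[u,T_i]f_i,g_i}=\ave{u,\pi_i}$ for all $u$, and \eqref{eq:def} gives
\[
  \ave{b,\pi_1\otimes\pi_2}=-\ave{C_b(f_1\otimes f_2),g_1\otimes g_2}.
\]
Hence Lemma \ref{lem:one} applies to $u:=\int b(\cdot,x_2)\pi_2(x_2)\ud x_2$,
and yields
\[
  \Big|\fint_{I_1}u\phi_1\Big|\lesssim\|C_b\|\,\ell(I_1)^{\beta_1}
  \|\phi_1\|_{s,I_1}\|f_2\|_{L^{p_2}}\|g_2\|_{L^{q_2'}}.
\]
The left side is $|\ave{v,\pi_2}|$ with
$v:=\fint_{I_1}b(x_1,\cdot)\phi_1(x_1)\ud x_1$. Now apply Lemma \ref{lem:one}
to $v$.
\end{proof}

We come to the inequality announced in the Introduction.

\begin{prop}\label{prop:key}
Let $C_b$ be bounded and $0<\varepsilon\le1$. For every rectangle $R$,
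\[
  \calO^{\vec\beta}_{\vec p\,'}(b,R)
  \le C(\varepsilon)\|1_{\wt R}C_b1_R\|+C\varepsilon\|C_b\|.
\]
The constants do not depend on $b$ or $R$, and $C$ does not depend on
$\varepsilon$.
\end{prop}

\begin{proof}
If $\phi$ is bounded on $R$, then $\fint_R(D_Rb)\phi=\fint_Rb\,D_R\phi$, where
$D_R\phi$ is cancellative and $\|D_R\phi\|_{\vec p,R}\le4\|\phi\|_{\vec p,R}$.
By duality, it therefore suffices to estimate $\fint_Rbh$ for $h$ cancellative
on $R$ with $\|h\|_{\vec p,R}\le1$. Note that then $\|h\|_{s,R}\le1$.

Let $\kappa_i,e_i$ be the functions that Lemma \ref{lem:reflect} gives for
$I_i$, and put
\[
  f:=\frac{1_Rh}{\kappa_1\otimes\kappa_2},\qquad
  E_i\psi(x_i):=\fint_{I_i}e_i(x_i,y_i)\psi(y_i)\ud y_i,\quad x_i\in\wt I_i.
\]
We use \eqref{eq:kernel} and expand $B$ into its four terms. The factor $1+e_i$
has mean one in $x_i$, while $(1+e_i)h$ has mean $E_ih$ in $y_i$. Thus
\begin{equation}\label{eq:identity}
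\begin{split}
  &-\frac{\ave{C_bf,1_{\wt R}}}{|R|^2}
  =\fint_{\wt R}\fint_RB(x,y)(1+e_1)(1+e_2)h(y)\ud y\ud x\\
  &\qquad=\fint_Rbh-\fint_{\wt I_1\times I_2}b\,E_1h
  -\fint_{I_1\times\wt I_2}b\,E_2h+\fint_{\wt R}b\,E_1E_2h.
\end{split}
\end{equation}
Since $|f|\lesssim_\varepsilon|R||h|$, the modulus of the left side is at most
\[
  C(\varepsilon)\|1_{\wt R}C_b1_R\|\prod_{i=1}^2|I_i|^{1/p_i+1/q_i'-1}
  =C(\varepsilon)\|1_{\wt R}C_b1_R\|\,\ell(R)^{\vec\beta}.
\]

It remains to estimate the last three terms of \eqref{eq:identity}. The function
\[
  E_1h=\fint_{I_1}e_1(\cdot,y_1)\otimes h(y_1,\cdot)\ud y_1
\]
is an average of tensor products of cancellative functions. So Lemma
\ref{lem:tensor} gives
\begin{equation}\label{eq:error}
\begin{split}
  \Big|\fint_{\wt I_1\times I_2}b\,E_1h\Big|
  &\lesssim\varepsilon\|C_b\|\,\ell(R)^{\vec\beta}
  \fint_{I_1}\|h(y_1,\cdot)\|_{s,I_2}\ud y_1\\
  &\le\varepsilon\|C_b\|\,\ell(R)^{\vec\beta}\|h\|_{s,R}.
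\end{split}
\end{equation}
The term with $E_2h$ is symmetric. Finally, $E_2h$ is cancellative on
$I_1\times\wt I_2$ and $\|E_2h\|_{s,I_1\times\wt I_2}\le1$. Hence the last term
is covered by \eqref{eq:error}, with $E_2h$ and $\wt I_2$ in place of $h$ and
$I_2$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Let $C_b$ be compact. Proposition \ref{prop:key} with $\varepsilon=1$ shows that
$b\in\BMO^{\vec\beta}_{\vec p\,'}$. For every $\varepsilon\in(0,1]$, the same
proposition and Lemma \ref{lem:local} give
\[
  \lim_{t\to0}\,\sup_{R\notin\calR_t}\calO^{\vec\beta}_{\vec p\,'}(b,R)
  \le C\varepsilon\|C_b\|.
\]
Hence $b\in\VMO^{\vec\beta}_{\vec p\,'}\subset\VMO^{\vec\beta}$. This covers
both (1) and (2), with no restriction on the size of $\beta_i$.
\end{proof}

\subsection{Exponents with $\max(\beta_1,\beta_2)\ge1$}\label{sec:large}
Only sufficiency in this range is left. We show that $b\in\VMO^{\vec\beta}$
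forces $C_b=0$. By symmetry, assume that $\beta_1\ge1$. Fix $I_2$ and let $u$ be
as in \eqref{eq:u}. Then $\osc(u,I)=o(\ell(I))$ uniformly as $\ell(I)\to0$.

Let $x\ne y$ be Lebesgue points of $u$. For $k=0,\dots,m$, let $J_k$ be the cube
with centre $x+k(y-x)/m$ and side length $|x-y|/m$. Both $J_{k-1}$ and $J_k$ lie
in $3J_k$, so \eqref{eq:step} gives
\[
  \|\ave u_{J_0}-\ave u_{J_m}\|_X\lesssim\sum_{k=1}^m\osc(u,3J_k)=m\cdot o(1/m).
\]
Letting $m\to\infty$, we get $u(x)=u(y)$. Thus $u$ is constant almost
everywhere, and $D_Rb=0$ on $R$ for every rectangle $R$. On each rectangle, $b$
is therefore a function of $x_1$ plus a function of $x_2$, and the pairing
\eqref{eq:def} vanishes. So $C_b=0$, which is compact. The proof of Theorem
\ref{thm:main} is complete. \qed

\end{document}
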